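\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\Sk}{\mathcal S}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Prd}{\mathsf{Prd}}
\newcommand{\R}{\mathsf R}
\newcommand{\List}{\mathsf{List}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\monus}{\mathbin{\dot-}}
\newcommand{\res}{{\upharpoonright}}
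\newcommand{\app}{\mathbin{:}}

\title{Descent, pure existential completions and list-arithmetic pretoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the small list-arithmetic pretoposes are exactly the limits of the arithmetic universes constructed by Joyal.

Each of them embeds conservatively in the exact completion of the pure existential completion of the doctrine of predicates of a Skolem theory. Moreover, it is the category of descent data for a diagram of three such completions.

We deduce a completeness theorem. A sequent follows from a finite coherent theory in all arithmetic universes if and only if $\RCA$ proves it for enumerably presented models. Classical logic, weak K\"onig's lemma and Ramsey's theorem for pairs may therefore be used in such proofs.

Finally, we construct a Boolean pretopos with a parametrized natural numbers object that has no structure-preserving functor into any non-degenerate list-arithmetic pretopos.
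\end{abstract}

\maketitle

\section{Introduction}

This paper derives the general notion of arithmetic universe from Joyal's original construction, and identifies the logic of arithmetic universes with a standard system of second-order arithmetic.

In his categorical treatment of G\"odel's theorems, A.~Joyal started from a Skolem theory, formed its category of predicates, and added quotients; see \cite{Ma10,DO}. M.E.~Maietti and D.~Trotta \cite{MT} showed that the result is the exact completion $\Ex(\R_\Sk^\exists)$ of the pure existential completion of the doctrine $\R_\Sk$ of predicates of the Skolem theory $\Sk$. We call these categories \emph{Joyal universes}.

The general definition now in use was proposed by Maietti \cite{Ma03,Ma10}: an arithmetic universe is a pretopos with parametrized list objects. It is the basis of S.~Vickers' base-independent approach to generalized spaces \cite{MV,Vi17,Vi19}. This class is much larger than Joyal's. It contains every topos with a natural numbers object, whereas in a Joyal universe every object is a quotient of a decidable subobject of $N$. The description in \cite{MT} concerns only the smaller class.

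The closest earlier comparisons are about initial objects. Maietti proved that the initial Joyal universe is both the initial list-arithmetic pretopos and the initial pretopos with a parametrized natural numbers object \cite{Ma03,Ma10}. L.~Ye identified the initial coherent category with such an object with the $\Sigma_1$-fragment of $I\Sigma_1$ \cite{Ye}. These results leave three questions. How is an arbitrary arithmetic universe related to Joyal's construction? What can be proved in arithmetic universes once new sorts and axioms are present? And do lists add any logical strength to the natural numbers object?

In this work we answer all three. We first show that every small arithmetic universe $\A$ has a conservative, structure-preserving functor into a Joyal universe (Theorem~\ref{embedding}). We then recover $\A$ from Joyal universes by descent (Theorem~\ref{descent}). Hence a small pretopos with a parametrized natural numbers object has list objects if and only if it is a limit of Joyal universes (Theorem~\ref{main}). The first result is an analogue of Barr's covering theorem for Grothendieck toposes, and the second of the Joyal--Tierney representation theorem \cite{JT}.

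Next, we show that a sequent follows from a finite coherent theory in all arithmetic universes if and only if $\RCA$, or equivalently $\WKL+\RT$, proves it for $\Sigma^0_1$-presented models (Theorem~\ref{completeness}). So theorems of reverse mathematics of this form hold in every arithmetic universe, for objects that need not be countable. The induction principle of Maietti and Vickers \cite{MV} follows in a few lines.

Finally, we show that lists cannot always be adjoined consistently to a pretopos with a parametrized natural numbers object (Theorem~\ref{separation}). The obstruction is the finite Ramsey theorem.

The main idea is to enumerate generically all the objects of $\A$, together with the graphs of all its arrows. One has to check that this preserves induction, and that whatever does not depend on the enumeration already belongs to $\A$. Several ingredients are adapted from elsewhere. Existentially closed models turn an induction rule into an induction axiom as in Avigad's proof of Parsons' theorem \cite{Av}. The forcing step that preserves induction follows Paris and Wilkie \cite{PW}. Descent along generic enumerations is due to Joyal and Tierney \cite{JT}, and our reconstruction of an object from finite conditions is modelled on the passage from computable functors to interpretations in \cite{HMMM}. Enumerable objects of arithmetic universes are also studied in \cite{FLS}. Our metatheory is ZFC.

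\section{Arithmetic universes and doctrines of predicates}

We refer to \cite{El} for pretoposes and their internal coherent logic.

\begin{definition}
An \textbf{arithmetic pretopos} is a pretopos with a parametrized natural numbers object $(N,0,s)$. It is an \textbf{arithmetic universe} if every object $X$ has a parametrized list object $\List(X)$. An \textbf{arithmetic functor} is a pretopos functor that preserves the natural numbers object.
\end{definition}

A pretopos functor is conservative if and only if it reflects inclusions of subobjects, and it is then faithful. Every arithmetic pretopos satisfies the \textbf{induction rule}: if $S$ is a subobject of $N\times X$, and the sequents $\top\vdash S(0,x)$ and $S(n,x)\vdash S(n+1,x)$ are valid, then so is $\top\vdash S(n,x)$. With $+$, $\cdot$ and $<$ defined by recursion, $N$ satisfies the axioms of the non-negative part of a discretely ordered ring. Arithmetic functors preserve these operations.

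We write $\nil$ for the empty list and $l\app x$ for the list $l$ with $x$ appended. These constructors give an isomorphism $1+\List(X)\times X\cong\List(X)$. By recursion one defines the length $|l|$, the entries $l_n$ for $n<|l|$, the truncations $l\res k$, constant lists, and the maximum of a list of numbers. We use their elementary identities, which are proved by list induction; see \cite{Ma10,De}. We write $l\preceq l'$ when $l$ is a truncation of $l'$.

\begin{lemma}\label{lists}
Let $L$ and $Y$ be objects of an arithmetic universe. Suppose that $\nil\colon1\to L$ and $({\app})\colon L\times Y\to L$ give an isomorphism $1+L\times Y\cong L$, and that there is an arrow $|-|\colon L\to N$ with $|\nil|=0$ and $|l\app y|=|l|+1$. Then $L$ is a list object on $Y$. In particular, arithmetic functors between arithmetic universes preserve list objects.
\end{lemma}

\begin{proof}
Let $h\colon\List(Y)\to L$ be the canonical homomorphism. On both objects define $t(\nil)=\nil$ and $t(l\app y)=l$, and put $l^{(j)}=t^{|l|\monus j}(l)$. The arrow $h$ preserves lengths and commutes with $t$. By induction, $|t^j(l)|=|l|\monus j$. Therefore $l^{(0)}=\nil$ and $l^{(j)}=l$ for $j\ge|l|$, while for $j<|l|$ we have $l^{(j+1)}=l^{(j)}\app y$ for some $y$.

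Induction on $j$ now shows that $l^{(j)}$ is in the image of $h$, so $h$ is a cover. For $(a,a')$ in the kernel pair of $h$, induction on $j$ shows $a^{(j)}=a'^{(j)}$, because the constructor of $L$ is monic. So $h$ is monic.
\end{proof}

\begin{corollary}\label{limits}
The pseudolimit of a small diagram of arithmetic universes and arithmetic functors is an arithmetic universe. A functor into it is arithmetic if and only if its components are.
\end{corollary}

\begin{proof}
By Lemma~\ref{lists}, the functors of the diagram preserve all the structure. This structure is given by universal properties, so it is computed componentwise.
\end{proof}

A \textbf{Skolem theory} $\Sk$ is a category with finite products and a parametrized natural numbers object $N$, whose objects are the powers $N^k$. Its doctrine of predicates $\R_\Sk$ sends $N^k$ to the poset of arrows $\alpha\colon N^k\to N$ with $\alpha\cdot\alpha=\alpha$. The category of predicates $\Prd(\R_\Sk)$ has the pairs $(N^k,\alpha)$ as objects. Its arrows are the arrows of $\Sk$ that preserve the predicates, two being identified when they agree on the source predicate.

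\begin{theorem}[\cite{Ma10}, {\cite[Section 6]{MT}}]\label{joyal}
For every Skolem theory $\Sk$,
\[
\Prd(\R_\Sk)_{\mathsf{ex/reg}}\simeq\Prd(\R_\Sk)_{\mathsf{ex/lex}}\simeq\Ex(\R_\Sk^\exists).
\]
This category is an arithmetic universe, and its natural numbers object is that of $\Sk$.
\end{theorem}

A category equivalent to one of these is a \textbf{Joyal universe}. We need a way to recognize them.

Let $T$ be a classical many-sorted first-order theory, with empty sorts allowed. Let $\Sigma$ be a class of formulas that contains the equalities and is closed under substitution, finite conjunctions, finite disjunctions, $\exists$ and $T$-equivalence. The $\Sigma$-formulas form an elementary pure existential doctrine over the category of contexts. We write $\Ex(T)$ for its exact completion \cite{MR}. The objects of $\Ex(T)$ are the $\Sigma$-formulas that are provably partial equivalence relations, and its arrows are the provably functional $\Sigma$-relations up to equivalence. The subobjects of a sort are the $\Sigma$-formulas on it, ordered by provable implication.

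Suppose that $T$ has a sort $N$ of numbers. A formula in number variables is \textbf{decidable} if both it and its negation are in $\Sigma$. It is \textbf{enumerable} if it is equivalent to $\exists m\,\delta$ with $\delta$ decidable.

\begin{proposition}\label{criterion}
Suppose that:
\begin{enumerate}
\item[(a)] $N$ is provably the non-negative part of a discretely ordered ring, $T$ proves induction for $\Sigma$-formulas, and $\Sigma$ contains $m<n$ and is closed under the bounded quantifiers $\forall m<n$;
\item[(b)] every sort is provably the image of a partial function on $N$ whose graph is in $\Sigma$;
\item[(c)] every $\Sigma$-formula in number variables is enumerable.
\end{enumerate}
Then $\Ex(T)$ is a Joyal universe, and $N$ is its natural numbers object and is projective.
\end{proposition}

\begin{proof}
By (a), the usual development of $I\Sigma_1$ \cite[Chapter I]{HP} applies to $\Sigma$-formulas. It gives coding of sequences of numbers, collection, the least number principle for decidable formulas, and definition by primitive recursion. Recursively defined functions are unique by induction. Hence the full subcategory $\Sk$ of $\Ex(T)$ on the powers of $N$ is a Skolem theory. Its predicates are the characteristic functions of decidable formulas.

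Let $\mathcal P$ be the full subcategory of $\Ex(T)$ on the decidable subsets of powers of $N$. It is closed under finite limits. Every arrow of $\mathcal P$ extends by $0$ to an arrow of $\Sk$, so $\mathcal P\simeq\Prd(\R_\Sk)$.

By (b), every object of $\Ex(T)$ is covered by a $\Sigma$-subset of some $N^k$. By (c) and pairing, it is then covered by a decidable subset of $N$. In particular, any cover of an object $D$ of $\mathcal P$ is refined by a cover $D'\to D$ with $D'\subseteq N$ decidable. Taking least preimages gives a section, so $D$ is projective.

An exact category is the $\mathsf{ex/lex}$-completion of any full subcategory of projectives that is closed under finite limits and covers every object \cite{CV}. So $\Ex(T)\simeq\mathcal P_{\mathsf{ex/lex}}$, and Theorem~\ref{joyal} applies.
\end{proof}

\begin{example}\label{rca}
Let $\MM$ be a model of $\RCA$ \cite{Si}. Let $T$ be the complete theory of its first-order part, with names for all its numbers and sets. Let $\Sigma$ consist of the formulas equivalent to $\Sigma^0_1$-formulas. Proposition~\ref{criterion} gives a Joyal universe $\Sigma(\MM)$, whose objects are the $\Sigma^0_1$ partial equivalence relations of $\MM$. By Lemma~\ref{lists}, its list objects consist of coded finite sequences, compared entry by entry.
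\end{example}

\section{Inductive models}

From now until the end of Section~\ref{secmain}, $\A$ is a small arithmetic universe. Its language has a sort for each object, a function symbol for each arrow, and a relation symbol for each subobject of a finite product. In this language every coherent formula is equivalent to an atomic one.

A \textbf{model} of $\A$ is a structure that satisfies the coherent sequents valid in $\A$. Equivalently, it is a pretopos functor $p\colon\A\to\mathsf{Set}$. By the completeness theorem for coherent logic \cite[D1.5]{El}, a sequent true in all models is valid in $\A$. We write $M$ for $pN$, which may be non-standard.

\begin{definition}
A model is \textbf{inductive} if it satisfies the induction axiom for every coherent formula with parameters.
\end{definition}

\begin{proposition}\label{inductive}
If $U\not\le V$ are subobjects of an object of $\A$, there is an inductive model $p$ with $pU\not\subseteq pV$. It can be taken countable if $\A$ is countable.
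\end{proposition}

\begin{proof}
Start with a model containing an element of $U$ that is not in $V$. The axioms are $\forall\exists$, so this model embeds in an existentially closed model $p$, which is countable if the language and the first model are \cite[Section 8.2]{Ho}. Embeddings preserve and reflect atomic formulas, so $pU\not\subseteq pV$.

Suppose that $p$ satisfies $S(0,a)$ and $\forall n\,(S(n,a)\to S(n+1,a))$. Since $p$ is existentially closed, no model extending $p$ contains a counterexample to the second formula. By compactness, that formula follows from the axioms and finitely many atomic and negated atomic facts about a tuple $b$ of $p$, which we may assume includes $a$. So there are subobjects $W$ and $W'$ such that $W(b)$ holds, $W'(b)$ fails, and
\[
W(y)\wedge S(n,y)\vdash S(n+1,y)\vee W'(y)
\]
is valid in $\A$. We may also assume $W(y)\vdash S(0,y)$. The induction rule for $S\vee W'$, with parameters in $W$, gives $W(y)\vdash S(n,y)\vee W'(y)$. Evaluating at $b$, we get $S(n,a)$ for all $n\in M$.
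\end{proof}

\begin{lemma}\label{bounded}
\begin{enumerate}
\item For every subobject $S$ of $N\times X$ there is a subobject $S^<$ of $N\times X$ that defines $\forall n<k\ S(n,x)$ in every inductive model.
\item In an inductive model, two lists with the same length and the same entries are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By recursion, let $r(k,x)$ be the list $(0,x),\dots,(k-1,x)$. Let $S^<$ be the inverse image under $r$ of the image of $\List(S)\to\List(N\times X)$. Then $S^<(0,x)$ holds, and $S^<(k+1,x)$ is equivalent to $S^<(k,x)\wedge S(k,x)$.

If $S(n,x)$ holds for all $n<k$, induction on $j$ in the formula $j>k\vee S^<(j,x)$ gives $S^<(k,x)$. Conversely, if $S^<(k,x)$ holds, induction on $j$ gives $S^<(k\monus j,x)$ for all $j$. Hence $S(n,x)$ holds for all $n<k$.

(2) Use induction on $j$ in the formula $j>|l|\vee l\res j=l'\res j$.
\end{proof}

\section{Presentations of inductive models}

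We write $X^+$ for $X+1$, regard $X$ as a subobject of it, and call the extra element $\star$.

Let $p$ be an inductive model and $B$ an object of $\A$. A \textbf{branch} of type $B$ is a subset $G$ of $p\List(B)$ that is closed under truncation and contains exactly one list of each length $k\in M$. It determines a function $g\colon M\to pB$, and by Lemma~\ref{bounded}(2)
\[
G=\{\,l : \forall n<|l|\ \ l_n=g(n)\,\}.
\]

\begin{definition}\label{presentation}
Let $I$ be a finite non-empty set. An \textbf{$I$-presentation} $\pi$ of $p$ consists of a branch $G^i_X$ of type $X^+$ for each $i\in I$ and each object $X$, and a branch $H^{ij}_f$ of type $(N\times N)^+$ for all $i,j\in I$ and each arrow $f\colon X\to Y$. The associated functions must satisfy:
\begin{enumerate}
\item[(P1)] $g^i_X\colon M\to pX^+$ is surjective;
\item[(P2)] a pair $(n,m)$ is a value of $h^{ij}_f$ if and only if $g^i_X(n)\in pX$ and $g^j_Y(m)=f(g^i_X(n))$.
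\end{enumerate}
A \textbf{$\Sigma$-formula} is a coherent formula in the language of $\A$ extended by predicates for these branches. The presentation is \textbf{inductive} if induction holds for all $\Sigma$-formulas with parameters. We write $T_I$ for the first-order theory of inductive models with an inductive $I$-presentation.
\end{definition}

The graphs of $g^i_X$ and $h^{ij}_f$ are $\Sigma$-formulas. We write $1,2,3$ for the index sets $\{0\}$, $\{0,1\}$, $\{0,1,2\}$. Presentations can be pulled back along any function between index sets, and this preserves inductiveness. We write $\pi_i$ for the $1$-presentation at $i$, and $\pi_{ij}$ for the pullback of $\pi$ along $0\mapsto i$, $1\mapsto j$. The case $i=j$ is allowed.

\begin{definition}
Let $\D$ be a finite subgraph of $\A$. An \textbf{$I$-condition} on $\D$ is a tuple of lists
\[
l^i_X\in\List(X^+),\qquad r^{ij}_f\in\List((N\times N)^+),
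\]
for $i,j\in I$ and $X,f$ in $\D$, with the following property. For $f\colon X\to Y$, every entry of $r^{ij}_f$ is either $\star$ or a pair $(n,m)$ such that
\[
n<|l^i_X|,\qquad m<|l^j_Y|,\qquad (l^i_X)_n\in X,\qquad (l^j_Y)_m=f((l^i_X)_n).
\]
\end{definition}

By Lemma~\ref{bounded}(1), the $I$-conditions on $\D$ form an object $C^I_\D$ of $\A$. We order them componentwise by $\preceq$. A condition on $\D$ is regarded as a condition on any larger subgraph by adding empty lists. For a $2$-condition $c$, we write $c_0$ and $c_1$ for the $1$-conditions at its two indices.

We write $c\sqsubset\pi$ if every component of $c$ belongs to the corresponding branch of $\pi$. This is a $\Sigma$-formula. The conditions $c\sqsubset\pi$ on $\D$ are directed, since we can take the longer list in each component. A subobject $\sigma$ of $X\times C^I_\D$ is \textbf{monotone} if $\sigma(x,c)\wedge c\preceq c'\vdash\sigma(x,c')$.

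\begin{lemma}\label{normal}
For every $\Sigma$-formula $\varphi(x)$ there are a finite subgraph $\D$ and a monotone subobject $\sigma$ such that
\[
\varphi(x)\iff\exists c\sqsubset\pi\ \ \sigma(x,c)
\]
for every $I$-presentation $\pi$, inductive or not, of every inductive model.
\end{lemma}

\begin{proof}
Formulas of $\A$ are of this form with $\D$ empty. A list belongs to a branch if and only if it is a truncation of the corresponding component of some $c\sqsubset\pi$. For $G^i_X$ this is clear. Given $r\in H^{ij}_f$, choose $k$ above all the numbers occurring in $r$. By (P2), the list $r$ and the members of length $k$ of $G^i_X$ and $G^j_Y$ form such a condition.

We can always enlarge $\D$. Formulas of the stated form are then closed under $\vee$ and $\exists$, and they are closed under $\wedge$ by directedness and monotonicity.
\end{proof}

\begin{lemma}\label{choice}
Over $T_I$, the $\Sigma$-formulas are closed under bounded universal quantification. Moreover, if $\varphi$ is a $\Sigma$-formula and $\forall n<k\,\exists x\,\varphi(n,x)$, then there is a list $l$ of length $k$ with $\forall n<k\ \varphi(n,l_n)$.
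\end{lemma}

\begin{proof}
Let $\sigma$ be given by Lemma~\ref{normal} for $\varphi(n,x)$. We claim that $\forall n<k\ \varphi(n,x)$ is equivalent to $\exists c\sqsubset\pi\ \sigma^<(k,x,c)$. One direction is immediate. The other follows by induction on $j$ in
\[
j>k\ \vee\ \exists c\sqsubset\pi\ \sigma^<(j,x,c),
\]
using directedness and monotonicity. For the second statement, use induction on $j$ in $j>k\vee\exists l\,(|l|=j\wedge\forall n<j\ \varphi(n,l_n))$, which is now a $\Sigma$-formula.
\end{proof}

We next show that inductive presentations exist.

\begin{proposition}\label{forcing}
If $\A$ is countable, every countable inductive model $p$ has an inductive $1$-presentation.
\end{proposition}

\begin{proof}
We omit the index. The conditions in $p$, on all finite subgraphs, form a countable poset. Write $c\res\D$ for the restriction of $c$ to $\D$. If $c'\succeq c\res\D$ is a condition on $\D$, then replacing the $\D$-components of $c$ by those of $c'$ gives a common extension of $c$ and $c'$.

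By appending entries, we can extend any condition to meet any one of the following requirements.
\begin{enumerate}
\item[(i)] A given component has length at least a given $k\in M$.
\item[(ii)] A given element of $pX^+$ is an entry of $l_X$.
\item[(iii)] For given $f\colon X\to Y$ and $n,m\in M$, we have $n<|l_X|$ and $m<|l_Y|$, and $(n,m)$ is an entry of $r_f$ whenever $(l_X)_n\in pX$ and $(l_Y)_m=f((l_X)_n)$.
\end{enumerate}
Now fix a monotone subobject $\sigma$ of $N\times X\times C^1_\D$, an element $x\in pX$ and $k\in M$. Say that $c$ \emph{forces} $n$ if $\sigma(n,x,c\res\D)$. Say that $c$ \emph{refutes} $n$ if no condition $c'\succeq c\res\D$ on $\D$ satisfies $\sigma(n,x,c')$. Both properties pass to extensions. The last requirement is:
\begin{enumerate}
\item[(iv)] The condition refutes $0$, or forces $k$, or for some $n$ it forces $n$ and refutes $n+1$.
\end{enumerate}
To meet it above a given $c$, consider
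\[
W(n):\qquad\exists c'\in C^1_\D\ \ (c\res\D\preceq c'\wedge\sigma(n,x,c')).
\]
This is a coherent formula of $\A$ with parameters in $p$. If $W(0)$ fails, then $c$ refutes $0$. If $W(k)$ holds, then an extension of $c$ forces $k$. Otherwise, as $p$ is inductive, there is $n$ such that $W(n)$ holds and $W(n+1)$ fails. An extension of $c$ then forces $n$ and refutes $n+1$.

Choose an increasing sequence of conditions meeting all these countably many requirements. By (i), the truncations of their components form branches. By (ii), (iii) and the definition of a condition, these branches form a presentation $\pi$.

Let $\varphi(n,x)$ be a $\Sigma$-formula, with $\sigma$ as in Lemma~\ref{normal}. If a member of the sequence forces $n$, then $\varphi(n,x)$ holds. If a member refutes $n$, then $\varphi(n,x)$ fails, by directedness and monotonicity. So (iv) says that, for each $k$, either a premise of the induction axiom for $\varphi$ fails or $\varphi(k,x)$ holds.
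\end{proof}

The next lemma says that, given one inductive presentation, any condition can be realized by another.

\begin{lemma}\label{extension}
Let $\pi$ be an inductive $I$-presentation of $p$, and let $j\notin I$. Let $b$ be a $1$-condition in $p$. For each $i\in I$, let $c^i$ be a $2$-condition in $p$ with $(c^i)_0\sqsubset\pi_i$ and $(c^i)_1\preceq b$. Then $\pi$ extends to an inductive $(I\cup\{j\})$-presentation $\pi'$ of $p$ such that $b\sqsubset\pi'_j$ and $c^i\sqsubset\pi'_{ij}$ for all $i\in I$.
\end{lemma}

\begin{proof}
Fix $o\in I$, and let $l_X$ and $r_f$ be the components of $b$. By (P1) and Lemma~\ref{choice}, there are lists of numbers $a_X$ with $g^o_X((a_X)_n)=(l_X)_n$ for all $n<|l_X|$. Define
\[
\rho^j_X(n)=\begin{cases}(a_X)_n&\text{if }n<|l_X|,\\ n-|l_X|&\text{otherwise,}\end{cases}
\qquad\qquad g^j_X=g^o_X\circ\rho^j_X.
\]
Then $g^j_X$ is surjective and begins with $l_X$. Put $\bar\jmath=o$. For $i\in I$, put $\bar\imath=i$ and let $\rho^i_X$ be the identity.

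Let $(i,k)$ be a pair of indices at least one of which is $j$, and let $f\colon X\to Y$. Define a function $e^{ik}_f$ on codes of triples by
\[
e^{ik}_f\langle n,m,s\rangle=\begin{cases}(n,m)&\text{if }h^{\bar\imath\bar k}_f(s)=(\rho^i_X(n),\rho^k_Y(m)),\\ \star&\text{otherwise.}\end{cases}
\]
The pairs among its values are exactly those required by (P2). Let $h^{ik}_f$ be the sequence $e^{ik}_f$ preceded by a prescribed list. For $(j,j)$ this list is $r_f$. For $(i,j)$ and $(j,i)$ with $i\in I$, it is the component $r^{01}_f$ or $r^{10}_f$ of $c^i$, respectively. The prescribed entries are allowed by (P2), because the lists of $(c^i)_0$ are initial segments of the $g^i_X$, and those of $(c^i)_1$ and $b$ are initial segments of the $g^j_X$.

The graph of each new function is defined in $(p,\pi)$ by a $\Sigma$-formula with parameters. By Lemmas~\ref{choice} and~\ref{bounded}(2), the lists agreeing with it form a branch, and this branch is again $\Sigma$-definable with parameters. Hence every $\Sigma$-formula about $\pi'$ is equivalent to one about $\pi$ with parameters, and $\pi'$ is inductive.
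\end{proof}

\begin{lemma}\label{hypotheses}
The theory $T_I$ satisfies the hypotheses of Proposition~\ref{criterion}.
\end{lemma}

\begin{proof}
Hypothesis (a) follows from Lemma~\ref{choice}. Fix $o\in I$, and say that $n$ \emph{codes} $x\in X$ if $g^o_X(n)=x$. This gives (b).

For a $\Sigma$-formula $\varphi(x_1,\dots,x_r)$, let $\varphi^\sharp(n_1,\dots,n_r)$ say that the $n_t$ code elements $x_t$ that satisfy $\varphi$. Call $\varphi$ \emph{good} if $\varphi^\sharp$ is enumerable. The formulas ``$n$ codes an element of $X$'' and ``$n$ codes the number $k$'' are decidable. So goodness is unaffected if some variables of sort $N$ are left uncoded. To prove (c), it thus suffices to show that every $\Sigma$-formula is good.

Enumerable formulas are closed under $\wedge$, $\vee$ and existential number quantifiers. By collection, they are closed under bounded universal quantifiers. Since every element has a code, good formulas are closed under $\wedge$, $\vee$, all existential quantifiers, and bounded universal quantifiers.

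By (P2), the formula $(f(x)=y)^\sharp$ is equivalent to $\exists s\ h^{oo}_f(s)=(n,m)$, so $f(x)=y$ is good. Every subobject of a finite product is defined by a formula $\exists w\bigwedge_t f_t(w)=x_t$. Hence all coherent formulas of $\A$ are good. Using $h^{io}_{\mathrm{id}_X}$ in the same way, the formula $g^i_X(k)=x$ is good, where $x$ has sort $X$. The formulas $g^i_X(k)=\star$, $h^{ij}_f(k)=\star$ and $h^{ij}_f(k)=(n,m)$ are decidable.

Finally, $G^i_X(l)$ is equivalent to
\[
\forall k<|l|\ \Big((l_k=\star\wedge g^i_X(k)=\star)\vee\exists x\in X\,(l_k=x\wedge g^i_X(k)=x)\Big),
\]
so it is good. The same argument applies to $H^{ij}_f(r)$, with a pair of numbers in place of $x$.
\end{proof}

\section{Characterization of arithmetic universes as limits of exact completions}\label{secmain}

Put $\J_I=\Ex(T_I)$. The sequents valid in $\A$ are axioms of $T_1$. So there is a pretopos functor $u\colon\A\to\J_1$, which sends an object to the corresponding sort.

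\begin{theorem}\label{embedding}
Each $\J_I$ is a Joyal universe, and $u\colon\A\to\J_1$ is a conservative arithmetic functor. Thus every small arithmetic universe embeds conservatively in $\Ex(\R_\Sk^\exists)$ for some Skolem theory $\Sk$.
\end{theorem}

\begin{proof}
By Lemma~\ref{hypotheses} and Proposition~\ref{criterion}, $\J_I$ is a Joyal universe whose natural numbers object is the sort $N$. Hence $u$ is arithmetic.

Suppose that $uU\le uV$, that is, $T_1$ proves $\forall x\,(U(x)\to V(x))$. If $\A$ is countable, then $U\le V$ by Propositions~\ref{inductive} and~\ref{forcing}. In general, the proof uses finitely many axioms and symbols. Choose a countable elementary subcategory $\A_0$ of $\A$ containing the objects and arrows involved. The universal properties in question are first-order. So $\A_0$ is an arithmetic universe, and its inclusion is conservative and preserves the structure. The given proof is then a proof in the theory $T_1$ of $\A_0$, and the countable case applies.
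\end{proof}

A function $I\to I'$ gives, by renaming predicates, an arithmetic functor $\J_I\to\J_{I'}$. This assignment is strictly functorial. The order-preserving injections between $1$, $2$ and $3$ therefore give a diagram of Joyal universes, with two functors $\J_1\to\J_2$ and three functors $\J_2\to\J_3$.

Its pseudolimit is, up to equivalence, the category $\Desc$ of \textbf{descent data}. An object of $\Desc$ is an object $Y$ of $\J_1$, together with an isomorphism $\theta\colon Y_0\to Y_1$ between its two images in $\J_2$, such that $\theta_{12}\theta_{01}=\theta_{02}$ in $\J_3$. Arrows are the arrows of $\J_1$ compatible with these isomorphisms. The assignment $X\mapsto(uX,\mathrm{id})$ is an arithmetic functor $\A\to\Desc$.

By G\"odel's completeness theorem, we can check statements about $\J_I$ in models of $T_I$. In the rest of this section, all presentations are inductive.

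\begin{lemma}\label{invariant}
Let $\varphi$ be a subobject of $uX$ whose two images in $\J_2$ coincide. Then $\varphi=uU$ for some subobject $U$ of $X$.
\end{lemma}

\begin{proof}
Write $\varphi(x)$ as $\exists b\sqsubset\pi\ \sigma(x,b)$, and let $U(x)$ be $\exists b\ \sigma(x,b)$. Clearly $\varphi$ implies $U$. Conversely, suppose that $\sigma(x,b)$ holds in a model $(p,\pi)$ of $T_1$. By Lemma~\ref{extension}, with $c^0$ empty, $\pi$ extends to a $2$-presentation $\pi'$ with $b\sqsubset\pi'_1$. Then $\varphi(x)$ holds for $\pi'_1$. By hypothesis, it also holds for $\pi'_0=\pi$.
\end{proof}

\begin{theorem}\label{descent}
The functor $\A\to\Desc$ is an equivalence.
\end{theorem}

\begin{proof}
It is faithful because $u$ is. The graph of an arrow $(uX,\mathrm{id})\to(uX',\mathrm{id})$ satisfies the hypothesis of Lemma~\ref{invariant}, so it comes from a relation in $\A$. This relation is functional because $u$ is conservative. Hence the functor is full.

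Let $(Y,\theta)$ be a descent datum. We may assume that $Y$ is a partial equivalence relation on $N$. For a $1$-presentation $\pi$, let $Y(\pi)$ be the resulting subquotient of $M$, and write $[n]$ for the class of $n$. Every $I$-presentation $\pi$ gives bijections
\[
\theta_{ik}\colon Y(\pi_i)\to Y(\pi_k),\qquad\theta_{jk}\theta_{ij}=\theta_{ik}\qquad(i,j,k\in I).
\]
In particular, $\theta_{ii}$ is the identity. An equation $\theta_{ik}[m]=[n]$ is understood to assert also that both classes are defined. By Lemma~\ref{normal}, there are $\D$ and a monotone subobject $\tau$ of $C^2_\D\times N\times N$ such that
\begin{equation}\label{theta}
\theta_{ik}[m]=[n]\iff\exists c\sqsubset\pi_{ik}\ \ \tau(c,m,n).
\end{equation}
All conditions below are on $\D$.

For a $1$-condition $b=(l_X,r_f)$, let $\Delta b$ be the $2$-condition with $l^i_X=l_X$ and $r^{ik}_f=r_f$ for all $i,k$. Define an object of $\A$ by
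\[
Z=\{(b,n)\in C^1_\D\times N:\tau(\Delta b,n,n)\}.
\]
We shall present $Y$ as a quotient of $uZ$.

\smallskip
\emph{Claim 1. Let $(b,n)\in pZ$, and let $\pi$ be an $I$-presentation of $p$ with $b\sqsubset\pi_i$ and $b\sqsubset\pi_k$. Then $\theta_{ik}[n]=[n]$.}

After pulling back, we may assume that $I=2$, $i=0$ and $k=1$. Apply Lemma~\ref{extension} with $c^0=c^1=\Delta b$, and call the new index $j$. By \eqref{theta}, $\theta_{0j}[n]=[n]$ and $\theta_{1j}[n]=[n]$. Hence $\theta_{01}[n]=\theta_{1j}^{-1}\theta_{0j}[n]=[n]$.

\smallskip
Now consider the following $\Sigma$-formula about a $1$-presentation $\pi$:
\[
Q(b,n,m):\qquad Z(b,n)\wedge\exists c\in C^2_\D\ \big(c_0\sqsubset\pi\wedge b\preceq c_1\wedge\tau(c,m,n)\big).
\]

\emph{Claim 2. Let $(b,n)\in pZ$. Let $\pi'$ be a $\{0,j\}$-presentation with $\pi'_0=\pi$ and $b\sqsubset\pi'_j$. Then $Q(b,n,m)$ holds if and only if $\theta_{0j}[m]=[n]$.}

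Suppose that $\theta_{0j}[m]=[n]$. By \eqref{theta}, some $c\sqsubset\pi'_{0j}$ satisfies $\tau(c,m,n)$. By directedness and monotonicity, we may assume $b\preceq c_1$. So $Q(b,n,m)$ holds.

Conversely, let $c$ witness $Q(b,n,m)$. Apply Lemma~\ref{extension} to $\pi'$, with the $1$-condition $c_1$, and with $c^0=c$ and $c^j$ empty. We get an extension $\pi''$ with a new index $k$ such that $c\sqsubset\pi''_{0k}$. Thus $\theta_{0k}[m]=[n]$. We have $b\sqsubset\pi''_j$ and $b\sqsubset\pi''_k$, so Claim~1 gives $\theta_{jk}[n]=[n]$. Hence $\theta_{0j}[m]=\theta_{jk}^{-1}\theta_{0k}[m]=[n]$.

\smallskip
A presentation $\pi'$ as in Claim~2 exists by Lemma~\ref{extension}. By Claim~1 with both indices equal to $j$, the class $[n]$ is defined in $Y(\pi'_j)$. Therefore $Q$ is the graph of an arrow $q\colon uZ\to Y$ of $\J_1$, and
\begin{equation}\label{q}
q(b,n)=\theta_{0j}^{-1}[n]
\end{equation}
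for every such $\pi'$.

The arrow $q$ is a cover. Indeed, let $[m]\in Y(\pi)$. Since $\theta_{00}[m]=[m]$, some $c\sqsubset\pi_{00}$ satisfies $\tau(c,m,m)$. Taking the longest of the lists of $c$ in each branch of $\pi$, we find $b\sqsubset\pi$ with $c\preceq\Delta b$. Then $(b,m)\in pZ$, and \eqref{q} with $\pi'=\pi_{00}$ gives $q(b,m)=[m]$.

The arrow $q$ is compatible with $\theta$. Given a $2$-presentation and $(b,n)\in pZ$, use Lemma~\ref{extension} to adjoin an index $j$ at which $b$ is realized. Write $q_0$ and $q_1$ for the interpretations of $q$ at the two original indices. By \eqref{q},
\[
\theta_{01}q_0(b,n)=\theta_{01}\theta_{0j}^{-1}[n]=\theta_{1j}^{-1}[n]=q_1(b,n).
\]

It follows that the kernel pair of $q$ satisfies the hypothesis of Lemma~\ref{invariant}. So it equals $uK$ for a relation $K$ on $Z$ in $\A$. As $u$ is conservative, $K$ is an equivalence relation. Then $q$ induces an isomorphism of descent data $(u(Z/K),\mathrm{id})\cong(Y,\theta)$.
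\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For a small arithmetic pretopos $\C$, the following are equivalent:
\begin{enumerate}
\item $\C$ has parametrized list objects;
\item $\C$ is equivalent to the category of descent data of a truncated cosimplicial diagram of three Joyal universes and arithmetic functors;
\item $\C$ is equivalent to the pseudolimit of a small diagram of Joyal universes and arithmetic functors.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{embedding} and~\ref{descent} show that (1) implies (2), and (2) is a special case of (3). Theorem~\ref{joyal} and Corollary~\ref{limits} show that (3) implies (1).
\end{proof}

In particular, arithmetic universes satisfy conceptual completeness with respect to Joyal universes. Write $[\A,\B]$ for the groupoid of arithmetic functors $\A\to\B$ and natural isomorphisms.

\begin{corollary}
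An arithmetic functor $F\colon\A\to\B$ between small arithmetic universes is an equivalence if and only if $F^*\colon[\B,\J]\to[\A,\J]$ is an equivalence for every small Joyal universe $\J$.
\end{corollary}

\begin{proof}
By Corollary~\ref{limits}, the class of $\J$ for which $F^*$ is an equivalence is closed under pseudolimits. If it contains the small Joyal universes, then by Theorem~\ref{main} it contains $\A$ and $\B$. The Yoneda argument then gives an inverse of $F$. The converse is clear.
\end{proof}

\section{A completeness theorem for arithmetic universes}

The Joyal universes of Example~\ref{rca} suffice to separate subobjects.

\begin{theorem}\label{points}
Let $U\not\le V$ be subobjects of an object of a small arithmetic universe $\A$. There are a model $\MM$ of $\RCA$ and an arithmetic functor $F\colon\A\to\Sigma(\MM)$ with $FU\not\le FV$.
\end{theorem}

\begin{proof}
By Theorem~\ref{embedding}, some model $(p,\pi)$ of $T_1$ has $pU\not\subseteq pV$. Let the numbers of $\MM$ be $M=pN$. Let its sets be the subsets of $M$ which, together with their complements, are $\Sigma$-definable with parameters in $M$.

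By Lemma~\ref{choice}, every $\Sigma^0_1$-formula of $\MM$ is equivalent to a $\Sigma$-formula with parameters. So $\MM$ satisfies $\Sigma^0_1$-induction and $\Delta^0_1$-comprehension. Conversely, by Lemma~\ref{hypotheses}, every $\Sigma$-formula in number variables defines a $\Sigma^0_1$-relation of $\MM$.

Every object of $\J_1$ is isomorphic to a subquotient of $N$. Hence evaluation in $(p,\pi)$ gives an arithmetic functor $\J_1\to\Sigma(\MM)$. Let $F$ be its composite with $u$. The underlying set of $FX$ is naturally isomorphic to $pX$, so $FU\not\le FV$.
\end{proof}

Let $\mathbb T$ be a finite coherent theory in a finite signature. Its sorts are obtained from $N$ and some basic sorts by applying $\List$. Its symbols include $0,s,+,\cdot$ and the list constructors. In a model of $\mathbb T$ in an arithmetic universe, $N$, $\List$ and these symbols must have their standard meaning.

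In second-order arithmetic, a \textbf{$\Sigma^0_1$-model} of $\mathbb T$ is defined as follows. The sort $N$ is the set of numbers. Each basic sort is a $\Sigma^0_1$ partial equivalence relation. Lists are coded finite sequences, compared entry by entry. The remaining relations, and the graphs of the remaining functions, are $\Sigma^0_1$-relations compatible with the sorts. The axioms of $\mathbb T$ must hold.

For a coherent sequent $\gamma$, let $\widehat\gamma$ be the sentence ``every $\Sigma^0_1$-model of $\mathbb T$ satisfies $\gamma$''. Over $\RCA$, every $\Sigma^0_1$-relation is the projection of a set. So $\widehat\gamma$ has the form $\forall Z\,(\alpha(Z)\to\beta(Z))$, with $\alpha$ and $\beta$ in $\Pi^0_2$.

\begin{theorem}\label{completeness}
For $\mathbb T$ and $\gamma$ as above, the following are equivalent:
\begin{enumerate}
\item $\gamma$ holds in every model of $\mathbb T$ in every arithmetic universe;
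\item $\gamma$ holds in every model of $\mathbb T$ in every Joyal universe;
\item $\RCA$ proves $\widehat\gamma$;
\item $\WKL+\RT$ proves $\widehat\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). By Example~\ref{rca}, the $\Sigma^0_1$-models of $\mathbb T$ in a model $\MM$ of $\RCA$ are, up to isomorphism, the models of $\mathbb T$ in $\Sigma(\MM)$. So (2) implies (3), by G\"odel's completeness theorem.

Suppose that $\gamma$ fails in a model of $\mathbb T$ in an arithmetic universe $\A$. Passing to a subcategory closed under the structure, we may assume that $\A$ is small. Apply Theorem~\ref{points} to the two sides of $\gamma$. The resulting functor preserves coherent formulas and $N$, and it preserves lists by Lemma~\ref{lists}. It therefore gives a model of $\mathbb T$ in $\Sigma(\MM)$ in which $\gamma$ fails. So (3) implies (1).

Patey and Yokoyama \cite{PY} proved that $\WKL+\RT$ is conservative over $\RCA$ for sentences $\forall Z\,\psi(Z)$ with $\psi$ in $\Pi^0_3$. The sentence $\widehat\gamma$ has this form, so (3) and (4) are equivalent.
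\end{proof}

\begin{example}
The induction principle of \cite{MV} concerns subobjects $\varphi$ and $\psi$ of $N$ in $\A$, with $\varphi(0)\le\psi(0)$. Its hypothesis is that $\varphi(n+1)\le\psi(n+1)$ holds in the arithmetic universe obtained by freely adjoining a number $n$ with $\varphi(n)\le\psi(n)$. Its conclusion is $\varphi\le\psi$.

To derive it, take any arithmetic functor $\A\to\Sigma(\MM)$. The universal property of the free extension shows that, in $\MM$, the implication $\varphi(n)\to\psi(n)$ passes from each $n$ to $n+1$. Bounded $\Sigma^0_1$-comprehension \cite[Section II.3]{Si} gives induction for such implications. So $\varphi\subseteq\psi$ in every $\MM$, and Theorem~\ref{points} gives $\varphi\le\psi$.
\end{example}

\section{An arithmetic pretopos to which lists cannot be added}

It is easy to find an arithmetic pretopos without list objects: take the nominal sets whose elements have supports of uniformly bounded size. That example is a full subcategory of a topos, so the missing lists can be added harmlessly. We now show that this is not always possible.

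\begin{theorem}\label{separation}
There is a countable non-degenerate Boolean arithmetic pretopos $\C$ that has no arithmetic functor into any non-degenerate arithmetic universe.
\end{theorem}

\begin{proof}
Let $M$ be a countable non-standard model of Peano arithmetic, and let $m\in M$ be non-standard. A \emph{coloured set} is a set $A$ with a labelling $\lambda\colon A\to M$ and a colouring $\chi$ of its two-element subsets by elements of $M$ below $m$, such that no triangle is monochromatic.

Finite coloured sets have countably many isomorphism types and are closed under subsets. They can be amalgamated over any common subset, including the empty one. Indeed, there are infinitely many colours, so the new pairs can be given distinct unused colours. Let $X$ be the Fra\"iss\'e limit \cite[Section 7.1]{Ho}, and put $\chi(x,x)=0$.

Consider the two-sorted structure $(M,X,\lambda,\chi)$, with the arithmetic of $M$ and constants for all elements of $M$. Let $\C$ be the category of quotients of definable subsets of the sets $X^k\times M$ by definable equivalence relations, with definable functions as arrows. No parameters from $X$ are allowed. This is a countable non-degenerate Boolean pretopos: pairing in $M$ gives products, and tags in $M$ give disjoint sums.

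\smallskip
\emph{Induction.} For a tuple $\bar x$ in $X$, let $\tp(\bar x)\in M$ code its equalities, labels and colours. Every formula $\varphi(\bar x,\bar n)$ is equivalent to $\varphi'(\tp(\bar x),\bar n)$ for some formula $\varphi'$ of $M$. This is proved by induction on $\varphi$, and only quantifiers over $X$ need an argument. By the extension property of $X$, the possible values of $\tp(\bar x,y)$ are exactly the codes of coloured tuples extending $\tp(\bar x)$. This is a definable condition in $M$. It follows that induction on $M$ holds for all formulas, with arbitrary parameters.

\smallskip
\emph{Recursion.} Let $Y=D/E$ be an object of $\C$, with $D\subseteq X^k\times M$, and let $f\colon Y\to Y$ be an arrow. Automorphisms of $X$ act on the whole structure, fixing $M$. For $\bar x\in X^k$, let $Y_{\bar x}$ be the set of elements of $Y$ fixed by all automorphisms that fix $\bar x$. It is closed under $f$, and it contains every element of the form $[\bar x,a]$.

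Say that $e=\langle t,a\rangle\in M$ \emph{names} $y\in Y$ over $\bar x$ if some $\bar z\in X^k$ has $\tp(\bar x,\bar z)=t$, and every such $\bar z$ satisfies $(\bar z,a)\in D$ and $[\bar z,a]=y$. This relation is definable. By homogeneity of $X$, the elements that have a name over $\bar x$ are exactly those of $Y_{\bar x}$.

Consider the function that sends each name of $y$ over $\bar x$ to the least name of $f(y)$, and all other numbers to $0$. It is definable uniformly in $\bar x$. So it equals $\Phi(\tp(\bar x),-)$ for a function $\Phi$ definable in $M$, and it can be iterated in $M$.

Given $y=[\bar x,a]$ and a name $e$ of $y$ over $\bar x$, let $f^n(y)$ be the element named by the $n$-th iterate of this function at $e$. By induction on $n$, this is defined for all $n\in M$, and $f^0(y)=y$ and $f^{n+1}(y)=f(f^n(y))$. Again by induction, any two definable sequences satisfying these equations agree. So $f^n(y)$ does not depend on $\bar x$, $a$ or $e$, and $(n,y)\mapsto f^n(y)$ is an arrow of $\C$. This gives parametrized recursion, and uniqueness follows by induction. Thus $M$ is a parametrized natural numbers object of $\C$.

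\smallskip
\emph{The obstruction.} Suppose that $\C$ has an arithmetic functor into a non-degenerate arithmetic universe, which we may take to be small. Theorem~\ref{points}, applied to $1\not\le0$, gives an arithmetic functor $F\colon\C\to\Sigma(\MM)$ for some model $\MM$ of $\RCA$.

In $\C$, the arrow $\lambda\colon X\to M$ is a cover, and the sequents $\top\vdash\chi(x,y)<m$ and
\[
\lambda x<\lambda y\,\wedge\,\lambda y<\lambda z\,\wedge\,\chi(x,y)=\chi(x,z)\,\wedge\,\chi(x,z)=\chi(y,z)\ \vdash\ \bot
\]
are valid. The functor $F$ preserves these facts. Since $N$ is projective in $\Sigma(\MM)$, the cover $F\lambda$ has a section $v$. Then $(n,n')\mapsto(F\chi)(vn,vn')$ is a function in $\MM$. It colours the pairs $n<n'$ with $Fm$ colours and has no monochromatic triangle. This contradicts the finite Ramsey theorem, which is provable in $I\Sigma_1$ \cite[Section II.1]{HP} and hence holds in $\MM$.
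\end{proof}

\section{Conclusion}

The description of Joyal's universes in \cite{MT} extends, by descent, to all small arithmetic universes: they are the limits of the categories $\Ex(\R_\Sk^\exists)$. This derives Maietti's definition from Joyal's construction. Theorem~\ref{separation} shows that the weaker definition by a natural numbers object alone gives a different logic, although the two have the same initial model. For coherent consequences of finite theories, reasoning in arithmetic universes has exactly the strength of $\RCA$.

Two questions remain. Our proofs use classical model theory, and we have not given a constructive proof of Theorem~\ref{embedding}. We also do not have an intrinsic description of the arithmetic pretoposes that embed conservatively in an arithmetic universe.

\end{document}
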